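\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\core}{core}
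\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{The smooth patterns of fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the dimensional threshold for fractal percolation in $\R^d$ to contain any given semialgebraic or analytic pattern, and show that the pattern is absent at the threshold. Above the threshold, a single realization works for all patterns: almost surely, the limit set and all its images under $C^1$ diffeomorphisms contain every homothety invariant $C^1$ pattern whose threshold lies below the dimension. We also compute the dimension of the largest slice of the Cartesian powers of fractal percolation by $C^1$ manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge 1$ and $2^{-d}<p<1$. To construct dyadic fractal percolation, cut $[0,1]^d$ into $2^d$ congruent cubes, keep each one with probability $p$, and repeat inside the cubes that were kept, making all decisions independently. Let $\cD_n$ be the family of closed dyadic cubes of side $2^{-n}$ in $[0,1]^d$. A cube is \emph{retained} if it was kept together with all its ancestors. The union of the retained cubes of $\cD_n$ is denoted by $A_n$, and the limit set is $A=\bigcap_n A_n$. Throughout the paper,
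\[
\alpha=-\log_2 p\,,\qquad s=d-\alpha\,.
\]
The set $A$ is non-empty with positive probability, and $\hdim A=s$ almost surely on this event; see \cite{LP16}.

Projections, slices and arithmetic differences of $A$ are studied in \cite{FG92,DS08,RS14,RS15,SS15,PR16,SS18,CSS25}, among other works. Finite configurations in $A$ were investigated by Shmerkin and Suomala. In \cite{SS20} they found the thresholds for homothetic copies of finite sets, distances, angles, volumes and several other configurations, by intersecting products of percolations with planes and algebraic varieties that satisfy transversality conditions. In \cite{SS25} they proved that for $d=2$ and $k\ge3$ there are $k$ collinear points in $A$ precisely when $s>1-2/k$. These results deal with particular patterns, one finite-dimensional family at a time. Behind them lies a general question:
\[
\text{Exactly which patterns does }A\text{ contain?}
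\]

Let $\Omega_k$ be the set of $x=(x_1,\ldots,x_k)\in(\R^d)^k$ with pairwise distinct entries. A \emph{pattern} is a set $V\subset\Omega_k$, and $X\subset\R^d$ \emph{contains} $V$ if $X^k\cap V\ne\varnothing$. The pattern is \emph{invariant} if it is preserved by every homothety $z\mapsto\lambda z+b$ of $\R^d$, $\lambda>0$, applied to all entries at once. For $I\subset\{1,\ldots,k\}$ put $\pi_I(x)=(x_i)_{i\in I}$. To a linear subspace $L\subset(\R^d)^k$ we attach the numbers
\[
r_I(L)=\dim\pi_I(L)\,,\qquad \theta(L)=\min_{I\ne\varnothing}\frac{r_I(L)}{|I|}\,.
\]
At scale $2^{-n}$, the points indexed by $I$ can be placed in about $2^{nr_I}$ ways, each of which survives with probability about $2^{-n\alpha|I|}$. Accordingly, we call $L$ \emph{supercritical} if $\theta(L)>\alpha$. For a $C^1$ submanifold $V$ we set $\theta(V)=\max_{x\in V}\theta(T_xV)$.

An \emph{analytic pattern} is a countable union $V$ of real analytic submanifolds $V_j$ of $\Omega_k$, and then $\theta(V)=\sup_j\theta(V_j)$. Every semialgebraic pattern is of this form, by cell decomposition. Our first result identifies the threshold dimension of $V$ as $d-\theta(V)$.

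\begin{theorem}\label{thm:threshold}
Let $V$ be an analytic pattern.
\begin{enumerate}[label=\textbf{(\Alph*)},font=\upshape]
\item\label{A} If $s\le d-\theta(V)$, then almost surely $A$ does not contain $V$.
\item\label{B} Suppose that $s>d-\theta(V)$. If $V\subset(0,1)^{dk}$, then $A$ contains $V$ with positive probability. If $V$ is invariant, then $A$ contains $V$ almost surely on $A\neq\varnothing$.
\end{enumerate}
\end{theorem}

As in Bollob\'as' theorem on small subgraphs of random graphs \cite{Bol81}, all sub-configurations have to be taken into account. For instance, for five planar points in arithmetic progression together with a sixth point equidistant from the two ends, the threshold is $6/5$, whereas counting the parameters of the whole configuration gives $7/6$. The next corollary reduces to \cite[Theorem 1.1]{SS25} when $d=2$ and $m=1$.

\begin{corollary}\label{cor:count}
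Let $d\ge2$. Almost surely on $A\ne\varnothing$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $1\le m<d$ and $s<d-m$, the largest number of points of $A$ on an affine $m$-plane is $\bigl\lceil\frac{(m+1)(d-m)}{d-m-s}\bigr\rceil-1$.
\item If $s<1$, the largest number of points of $A$ on an algebraic hypersurface of degree at most $D$ is $\bigl\lceil\frac{q}{1-s}\bigr\rceil-1$, where $q=\binom{d+D}{d}-1$.
\end{enumerate}
\end{corollary}

In Theorem \ref{thm:threshold} the exceptional null set depends on $V$. Our main result removes this dependence and lowers the regularity to $C^1$. Call a subspace $L$ \emph{oblique} if none of the $dk$ coordinate functions vanishes identically on it. Say that $V$ meets $X$ \emph{stably in dimension} $t>0$ if, for some $\delta>0$, we have $\hdim(X\cap\Psi(V))\ge t$ for every map $\Psi\colon V\to(\R^d)^k$ such that $\Psi-\id$ has supremum norm and Lipschitz constant at most $\delta$.

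\begin{theorem}\label{thm:all}
Almost surely on $A\ne\varnothing$, the following hold simultaneously for all $k\ge1$ and all $C^1$ submanifolds $V\subset(\R^d)^k$.
\begin{enumerate}[label=\textbf{(\Alph*)},start=3,font=\upshape]
\item\label{C} Suppose that $T_xV$ is supercritical and oblique. For every $y\in A^k$ and $0<t<\dim V-k\alpha$, there are vectors $a$ arbitrarily close to $y-x$ such that $V+a$ meets $A^k$ stably in dimension $t$.
\item\label{D} Suppose that $s\le d-\theta(V)$, and that $V$ is analytic or the ranks $r_I(T_xV)$ do not depend on $x$. Then $V+a$ misses $A^k$ for Lebesgue almost every $a$.
\item\label{E} Suppose that $s>d-\theta(V)$, and let $V'$ be an invariant pattern with $V\subset V'$. Then $f(A)$ contains $V'$ for every $C^1$ diffeomorphism $f$ of $\R^d$.
\end{enumerate}
\end{theorem}

Claims \ref{C} and \ref{D} form a dichotomy of the kind proposed by Palis for differences of Cantor sets (see \cite{MY01}): the set $A^k-V$ has interior points or is null, and the ranks decide which. Claim \ref{E} needs no obliqueness assumption. Here are two special cases.

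\begin{corollary}\label{cor:C1}
Almost surely on $A\neq\varnothing$, the following hold for all $k\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $U\subset(\R^d)^k$ be open and let $F\colon U\to\R$ be any $C^1$ function whose $k$ partial gradients $\nabla_{x_i}F$ vanish nowhere. If $s>1/k$, the interior of $F(A^k\cap U)$ is dense in $F(A^k\cap U)$. If $s\le1/k$, this set is Lebesgue null.
\item If $s>d-(d+1)/k$, every image of $A$ under a $C^1$ diffeomorphism contains a homothetic copy of every $k$-point set.
\end{enumerate}
\end{corollary}

Thus, for $d=1$ and $s>1-2/k$, no $C^1$ change of coordinates can remove the $k$-term arithmetic progressions from $A$. Part (i) covers sums, angles, volumes and distances in all $C^1$ norms at once.

Finally, we turn to the size of the largest slice. For a subspace $L\subset(\R^d)^k$ let
\[
\Delta(L)=\max_{I\subset\{1,\ldots,k\}}\bigl\{\dim L-r_I(L)-\alpha(k-|I|)\bigr\}\,,\qquad r_\varnothing(L)=0\,.
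\]
Note that $\Delta(L)\ge0$, and that $\Delta(L)=\dim L-k\alpha$ when $L$ is supercritical.

\begin{theorem}\label{thm:slice}
Let $k\ge1$.
\begin{enumerate}[label=\textbf{(\Alph*)},start=6,font=\upshape]
\item\label{F} Almost surely, every $C^1$ submanifold $V\subset\Omega_k$ satisfies
\[
\hdim(A^k\cap V)\le\max_{x\in V}\Delta(T_xV)\,.
\]
\item\label{G} For each subspace $L\subset(\R^d)^k$, almost surely on $A\ne\varnothing$,
\[
\sup_a\hdim\bigl(A^k\cap\Omega_k\cap(L+a)\bigr)=\Delta(L)\,.
\]
\end{enumerate}
\end{theorem}

In particular, the dimension in \ref{C} cannot be improved. For $k=1$, Claim \ref{F} says that no $C^1$ submanifold of codimension $m$ meets $A$ in dimension larger than $\max\{s-m,0\}$. Uniform bounds of this type for planes and algebraic families are given in \cite{SS15,SS18}; for intersections with rougher curves see \cite{BJJKP21,GGJ26}. We do not consider the logarithmic corrections studied in \cite[Theorem 1.3]{SS25}.

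Theorem \ref{thm:threshold} is proved by moment methods that go back to \cite{Haw81,Lyo90}; see \cite{Sal96} for related capacity estimates for products. At the threshold we use an extinction argument, as in \cite{SS20,SS25}. The main work is in Theorem \ref{thm:all}. In \cite{PR16,SS18,SS20}, statements valid for a whole family come from a union bound over a net of exponential size, and no such net exists for $C^1$ manifolds. We use nets only for the translates of one plane. From them we build a random family of boxes with a covering property: a nearly flat surface that crosses a box of the family also crosses many smaller ones. Covering properties of this kind underlie the blenders of Bonatti and D\'iaz \cite{BD96} and the recurrent compact sets of Moreira and Yoccoz \cite{MY01}. The existence of the family comes from a fixed point argument in the style of \cite{CCD88}.

\begin{remark}\label{rem:oblique}
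Obliqueness cannot be dropped from \ref{C}. Let $d=2$, $k=1$ and $1/2<p\le1/\sqrt2$, so that horizontal lines are supercritical. Along a dyadic horizontal line $\ell$, the pairs of retained squares facing each other form a branching process with mean $2p^2\le1$, which dies out. Almost surely $A$ contains no dyadic vertex, so $A$ splits into disjoint compact sets $A^+$ and $A^-$ in the closed half-planes above and below $\ell$. Take a smooth compactly supported function $g$ on $\ell$ that is negative on $A^+\cap\ell$ and positive on $A^-\cap\ell$. The graph of $\varepsilon g$ over $\ell$ misses $A$ for small $\varepsilon>0$. Hence no horizontal line meets $A$ stably.
\end{remark}

\begin{remark}
The base $2$ plays no role. For subdivision in base $b$, the statements and proofs are the same with $\alpha=-\log_bp$.
\end{remark}

\section{Preliminaries}

\subsection{Notation}

We write $f=O(g)$ if $f\le Cg$, where $C$ may depend on $d,k,p$ and on whichever subspace or manifold has been fixed. Put $N=dk$ and identify $(\R^d)^k$ with $\R^N$. Maps of $\R^d$ act on $\R^N$ entry by entry. The total mass of a measure $\sigma$ is $\|\sigma\|$.

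A \emph{box of level} $n$ is a product $B=Q_1\times\cdots\times Q_k$ with $Q_i\in\cD_n$. Its side is $\ell(B)=2^{-n}$, and $h_B$ is the homothety that maps $[0,1]^N$ onto $B$. For a dyadic cube $Q$ we define $\ell(Q)$ and $h_Q$ in the same way. It is convenient to make a decision to keep or discard for every dyadic cube, even if one of its ancestors was discarded. The decisions at levels up to $n$ generate the $\sigma$-algebra $\cF_n$.

\subsection{The product model}

Most of our estimates concern the \emph{product model} $\omega=(\omega_1,\ldots,\omega_k)$, which consists of $k$ independent percolations. Let $\bA=\bA(\omega)$ be the product of their limit sets. A box $B=Q_1\times\cdots\times Q_k$ is \emph{alive} if $Q_i$ is retained in $\omega_i$ for every $i$. The decisions of $\omega_i$ below $Q_i$, rescaled to the unit cube, form a new realization $\omega^B$ of the product model. Two boxes $\prod Q_i$ and $\prod Q_i'$ of the same level are \emph{unrelated} if $Q_i\ne Q_i'$ for every $i$. For pairwise unrelated boxes $B$ of level $n$, the $\omega^B$ are independent of each other and of $\cF_n$.

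In a single percolation, call a box \emph{split} if its $k$ cubes are distinct, and alive if they are all retained. For a split box $B$, the decisions below its cubes again form a realization $\omega^B$ of the product model. If $B$ is also alive, then
\begin{equation}\label{eq:embed}
h_B\bigl(\bA(\omega^B)\bigr)\subset A^k\cap B\,.
\end{equation}
Every point of $A^k\cap\Omega_k$ belongs to the left-hand side for some alive split box $B$.

\begin{lemma}\label{lem:recurrence}
Let $\cG$ be an event of positive probability for the product model. Call a split box $B$ \emph{good} if it is alive and $\omega^B\in\cG$. Almost surely:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for every $y\in A^k$ there is a sequence of good boxes converging to $\{y\}$;
\item for every split box $B$ and every $z\in A$, there is a sequence of dyadic cubes $R$ converging to $\{z\}$ such that $h_R(B)$ is good.
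\end{enumerate}
\end{lemma}

\begin{proof}
Say that a cube survives if it has retained descendants at all levels. Every point of $A$ lies in surviving cubes of all levels. Almost surely, the number of retained descendants at level $n$ of each surviving cube tends to infinity with $n$.

Fix cubes $R_1,\ldots,R_k$ of the same level and an integer $j$. If each $R_i$ has at least $jk$ retained descendants at level $n$, we can pick $\cF_n$-measurably $j$ alive split boxes in $\prod R_i$, no two of which use a common cube. Given $\cF_n$, they are good independently, each with probability $\PP(\cG)$. Let $n\to\infty$ and then $j\to\infty$. It follows that $\prod R_i$ contains a good box almost surely on the event that all $R_i$ survive. This gives (i).

For a retained cube $R$, the event that $h_R(B)$ is good depends only on the decisions below $R$, and its probability is a positive constant. So (ii) follows in the same way.
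\end{proof}

\subsection{Ranks and volumes}

Let $L\subset\R^N$ be a subspace of dimension $r\ge1$. In the next two lemmas, $W$ is either a translate of $L$, or a sufficiently small neighbourhood of a point $x$ in a $C^1$ submanifold with tangent space $L$ at $x$. In the first case, the constants do not depend on the translate. Once the entries have been put in some order, we abbreviate $r_j=r_{\{1,\ldots,j\}}(L)$ and $r_0=0$.

\begin{lemma}\label{lem:volume}
For every ordering of the entries, all $y\in\R^N$ and all $\rho_1,\ldots,\rho_k>0$,
\[
\cH^r\{z\in W:|z_j-y_j|\le\rho_j\text{ for all }j\}=O\Bigl(\prod_{j=1}^k\rho_j^{\,r_j-r_{j-1}}\Bigr)\,.
\]
\end{lemma}

\begin{proof}
The coordinate functions of the first $j$ entries span a subspace of dimension $r_j$ of the dual of $L$. We can therefore select $r_j-r_{j-1}$ coordinates of the $j$th entry, for each $j$, so that together they form a basis of the dual. They define a bi-Lipschitz map of $W$ into $\R^r$. This map sends the set in question into a rectangle with $r_j-r_{j-1}$ sides of length $2\rho_j$ for each $j$.
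\end{proof}

\begin{lemma}\label{lem:energy}
Let $\sigma$ be the restriction of $\cH^r$ to $W\cap[0,1]^N$. If $0<\beta<\theta(L)$ and $0\le t<r-k\beta$, then
\[
\iint|z-y|^{-t}\prod_{i=1}^k|z_i-y_i|^{-\beta}\,d\sigma(z)\,d\sigma(y)=O_{\beta,t}(1)\,.
\]
\end{lemma}

\begin{proof}
Fix $y$. Since $r_{\{i\}}(L)>0$, Lemma \ref{lem:volume} shows that $z_i\ne y_i$ for $\sigma$-almost every $z$. Split the inner integral according to the integers $n_i\ge0$ with $2^{-n_i-1}<|z_i-y_i|/\sqrt d\le2^{-n_i}$. Order the entries so that $n_1\ge\cdots\ge n_k$. By Lemma \ref{lem:volume}, the corresponding part is $O(2^{-E})$, where
\begin{align*}
E&=\sum_{j=1}^k n_j(r_j-r_{j-1}-\beta)-tn_k\\
&=\sum_{j=1}^{k-1}(r_j-\beta j)(n_j-n_{j+1})+(r-k\beta-t)n_k\,.
\end{align*}
All coefficients in the last line are positive, so the sum over $(n_i)$ converges. Finally, $\|\sigma\|=O(1)$.
\end{proof}

\begin{lemma}\label{lem:thin-projection}
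Let $V\subset\R^N$ be a connected $C^1$ submanifold with $\theta(V)\le\alpha$. Suppose that $V$ is analytic, or that the ranks $r_I(T_xV)$ do not depend on $x$. Then for some $I\ne\varnothing$ the set $\pi_I(V)$ is a countable union of compact sets $K$, each of which meets $O_K(2^{\alpha|I|n})$ dyadic cubes of side $2^{-n}$ in $(\R^d)^I$.
\end{lemma}

\begin{proof}
At some point of $V$ all the ranks are maximal; in the analytic case this is because each rank is maximal on a dense open set. Hence there is $I\neq\varnothing$ such that $\pi_I|_V$ has rank at most $\alpha|I|$ everywhere. It is enough to write $\pi_I(V)$ as a countable union of $C^1$ submanifolds of dimension at most $\alpha|I|$. If the rank is constant, this follows from the constant rank theorem.

In the analytic case we use induction on $\dim V$, working in a connected chart. Let $\varphi$ be a minor of largest size of the differential of $\pi_I$ that does not vanish identically. The constant rank theorem applies on $\{\varphi\ne0\}$. Every zero of $\varphi$ has finite order, so it lies on one of the countably many analytic hypersurfaces $\{\partial^\gamma\varphi=0,\ \nabla\partial^\gamma\varphi\ne0\}$. Restricting $\pi_I$ to such a hypersurface does not increase its rank, and the induction hypothesis applies.
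\end{proof}

\subsection{Random measures}\label{subsec:measures}

Let $\sigma$ be a finite measure on $[0,1)^N$. In the product model, let $\sigma_m$ be $p^{-km}$ times the restriction of $\sigma$ to the union of the alive boxes of level $m$, taken half-open. Then $\EE\|\sigma_m\|=\|\sigma\|$.

Suppose that $n_i\le m$ is the last level at which $y_i$ and $z_i$ lie in the same half-open cube. Then the level $m$ boxes of $y$ and $z$ are both alive with probability $p^{2km}\prod_i2^{\alpha n_i}$, and $|z_i-y_i|\le\sqrt d\,2^{-n_i}$. Hence, for every Borel function $\phi\ge0$,
\begin{equation}\label{eq:second-moment}
\EE\iint\phi\,d\sigma_m\,d\sigma_m=O\Bigl(\iint\phi(z,y)\prod_{i=1}^k|z_i-y_i|^{-\alpha}\,d\sigma(z)\,d\sigma(y)\Bigr)\,.
\end{equation}

\begin{lemma}\label{lem:hitting}
Suppose that $\sigma\ne0$, that $t\ge0$, and that the integral on the right of \eqref{eq:second-moment} is finite for $\phi(z,y)=|z-y|^{-t}$. Then, on an event of positive probability, $\bA\cap\spt\sigma$ is non-empty and has Hausdorff dimension at least $t$.
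\end{lemma}

\begin{proof}
By \eqref{eq:second-moment}, the second moment of $\|\sigma_m\|$ and the expected $t$-energy of $\sigma_m$ are bounded in $m$. By the Paley--Zygmund and Markov inequalities there are $c,C>0$ such that, for each $m$, with probability at least $c$ the measure $\sigma_m$ has mass at least $c$ and $t$-energy at most $C$. With probability at least $c$ this happens for infinitely many $m$. A weak limit of the corresponding measures is non-zero, has finite $t$-energy, and is supported on $\bA\cap\spt\sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm:threshold}}

\subsection{The case $s\le d-\theta(V)$}

Here $\theta(V_j)\le\alpha$ for all $j$. Apply Lemma \ref{lem:thin-projection} to each component of each $V_j$. It suffices to show that $A^I\cap K=\varnothing$ almost surely, whenever $K\subset(\R^d)^I$ is a compact set of tuples with distinct entries that meets $O(2^{\alpha|I|n})$ cubes of side $2^{-n}$.

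Let $Y_n$ be the number of alive boxes $\prod_{i\in I}Q_i$ of level $n$ that meet $K$. If $A^I$ meets $K$, then $Y_n\ge1$ for all $n$. By compactness there is $n_0$ such that all boxes of level $n_0$ meeting $K$ are split. A box of level $n\ge n_0$ that meets $K$ is then alive with probability at most $p^{|I|(n-n_0)}$. Thus $\EE Y_n=O(1)$, and $\liminf Y_n<\infty$ almost surely by Fatou's lemma.

The parent of a box counted by $Y_{n+1}$ is counted by $Y_n$. If, for each box counted by $Y_n$, all children of its first cube are discarded, then $Y_{n+1}=0$. Therefore
\[
\PP(Y_m=0\text{ for some }m\mid\cF_n)\ge(1-p)^{2^dY_n}\,.
\]
By L\'evy's zero-one law, the left-hand side converges to the indicator of the event. The right-hand side almost surely does not tend to zero. So the event has probability one, which proves Claim \ref{A}.

\subsection{The case $s>d-\theta(V)$}

Some $V_j$ has a supercritical tangent space at a point $x$. We may assume that $x\in(0,1)^N$; if $V$ is invariant, this is arranged by applying a homothety to $V_j$. Let $W$ be a small compact neighbourhood of $x$ in $V_j$, and let $r=\dim V_j$. For large $n$, every box of level $n$ that meets $W$ is split. Choose one of them, $B$, whose half-open version meets $W$ in positive $\cH^r$ measure. Let $\sigma$ be the image under $h_B^{-1}$ of $\cH^r$ restricted to this intersection.

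By Lemma \ref{lem:energy} with $\beta=\alpha$ and $t=0$, and by Lemma \ref{lem:hitting}, there is an event $\cG$ of positive probability on which $\bA$ meets $h_B^{-1}(W)$. The box $B$ is good for $\cG$ with positive probability, and then $A^k$ meets $W$ by \eqref{eq:embed}. Moreover, almost surely on $A\neq\varnothing$, some $h_R(B)$ is good by Lemma \ref{lem:recurrence}(ii). Then $A^k$ meets $h_R(W)$, which is contained in $V$ if $V$ is invariant. This proves Claim \ref{B}.

\subsection{Proof of Corollary \ref{cor:count}}

For (i), let $k\ge m+2$ and let $V\subset\Omega_k$ consist of the tuples that lie on an $m$-plane. This is an invariant semialgebraic pattern of dimension $(m+1)(d-m)+mk$, so $\theta(V)\le m+(m+1)(d-m)/k$. At a tuple in which any $m+1$ points are affinely independent,
\[
r_I=\min\{d|I|,\ (m+1)(d-m)+m|I|\}\,,
\]
so equality holds. Hence $s>d-\theta(V)$ if and only if $k<(m+1)(d-m)/(d-m-s)$.

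For (ii), let $k>q$. The corresponding pattern $V$ has dimension at most $q+(d-1)k$, so $\theta(V)\le d-1+q/k$. The polynomials of degree at most $D$ restrict to a $q$-dimensional space of functions on the hypersurface $z^{(d)}=(z^{(1)})^D$. Take $k$ generic points on it, so that any $q$ of them impose independent conditions on this space. Moving the hypersurface, and the points along it, gives an analytic submanifold of $V$ with $r_I=(d-1)|I|+\min\{|I|,q\}$. Thus $\theta(V)=d-1+q/k$, and $s>d-\theta(V)$ if and only if $k<q/(1-s)$. \qed

\section{Proof of Theorem \ref{thm:all}}

\subsection{Reduction to a single box}\label{subsec:reduction}

For a box $B$ and $0<\eta<1/2$, let $\core_\eta B$ be the set of points of $B$ at distance at least $\eta\,\ell(B)$ from its boundary.

\begin{lemma}\label{lem:core}
Let $L$ be an oblique subspace of dimension $r$. There is $\eta=\eta(L)\in(0,1/10)$ with the following property. If $\rho\ge2^{-m}$ and the disc $\{x+v:v\in L,\ |v|\le\rho\}$ is contained in $[0,1]^N$, then at least half of its $\cH^r$ measure lies in the sets $\core_{3\eta}B$, where $B$ ranges over the boxes of level $m$.
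\end{lemma}

\begin{proof}
Each coordinate is a non-constant affine function on the disc. Its distribution with respect to the normalized measure has density $O(1/\rho)$ and is supported in an interval of length $2\rho$. This interval comes within $3\eta2^{-m}$ of at most $4\rho2^m$ points of $2^{-m}\Z$. So the coordinate is within $3\eta2^{-m}$ of $2^{-m}\Z$ on a proportion $O(\eta)$ of the disc. Sum over the $N$ coordinates and take $\eta$ small.
\end{proof}

A \emph{$\delta$-sheet over} $L$ is a map $\Phi\colon U\to\R^N$, where $U$ is a closed ball in $L$ and $\Lip(\Phi-\id)\le\delta$. For oblique $L$ and $\eta=\eta(L)$, the sheet \emph{crosses} a box $B$ if there is $u\in U$ with
\[
\Phi(u)\in\core_\eta B\qquad\text{and}\qquad\dist(u,L\setminus U)\ge2\diam B\,.
\]
These notions are preserved by homotheties: $u\mapsto\lambda\Phi(u/\lambda)+a$ is a $\delta$-sheet whenever $\Phi$ is. The following proposition is the heart of the paper.

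\begin{proposition}\label{prop:main}
Let $L$ be supercritical and oblique, and let $0<t<\dim L-k\alpha$. There are $\delta=\delta(L,t)\in(0,1)$ and an event $\cG=\cG(L,t)$ of positive probability for the product model, on which
\[
\hdim\bigl(\bA\cap\Phi(U)\bigr)\ge t
\]
for every $\delta$-sheet $\Phi\colon U\to\R^N$ over $L$ that crosses $[0,1]^N$.
\end{proposition}

We first deduce Claims \ref{C} and \ref{E}. The proposition is proved in \S\ref{subsec:one}--\S\ref{subsec:sheets}, and Claim \ref{D} in \S\ref{subsec:D}.

Fix $k$ and a rational $t>0$. For $L$ as in the proposition, the images of the linear maps $T\colon L\to\R^N$ with $\|T-\id\|<\delta(L,t)/2$ form a neighbourhood of $L$ in the Grassmannian. Countably many of these neighbourhoods cover all supercritical oblique subspaces of dimension greater than $k\alpha+t$. Make such a choice for every $k$ and $t$, and apply Lemma \ref{lem:recurrence} to each of the resulting countably many events $\cG(L,t)$. From now on we fix a realization with $A\neq\varnothing$ for which all these applications are valid. By \eqref{eq:embed},
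\begin{equation}\label{eq:good}
\begin{gathered}
\text{a $\delta(L,t)$-sheet over $L$ that crosses a box which is good for $\cG(L,t)$}\\
\text{meets $A^k\cap B$ in dimension at least $t$, where $B$ is that box.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Claim \ref{C}]
We may assume that $t$ is rational. Choose $L$ from the countable family so that $T_xV=T(L)$ with $\|T-\id\|<\delta/2$, where $\delta=\delta(L,t)$. Parametrize $V$ near $x$ by a $C^1$ map $\Phi$ on a ball $U\subset L$ centred at $0$, with $\Phi(0)=x$ and $D\Phi(0)=T$. If $U$ is small, $\Phi$ is a $(\delta/2)$-sheet.

By Lemma \ref{lem:recurrence}(i), there is a good box $B$ as close to $y$ as we like, with $2\diam B$ less than the radius of $U$. Let $a$ be such that $x+a$ is the centre of $B$. Suppose that $\Psi-\id$ has supremum norm at most $\ell(B)/4$ and Lipschitz constant at most $\delta/4$ on $V+a$. Then $u\mapsto\Psi(\Phi(u)+a)$ is a $\delta$-sheet that crosses $B$, and \eqref{eq:good} applies.
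\end{proof}

\begin{proof}[Proof of Claim \ref{E}]
Fix $z\in A$. An invertible linear map of $\R^d$, acting entry by entry, preserves the ranks $r_I$ and takes invariant patterns to invariant patterns. Applying $Df(z)^{-1}$ to $f$, $V$ and $V'$, we may assume that $Df(z)=\id$.

Let $T_xV$ be supercritical. After a homothety, $x\in(0,1)^N$. The map $(w,b)\mapsto w+(b,\ldots,b)$ sends $V\times\R^d$ into $V'$. The image $L'$ of its differential at $(x,0)$ contains $T_xV$ and all diagonal vectors, so $L'$ is supercritical and oblique. Restricting the map to a suitable submanifold, we get a $C^1$ submanifold of $V'$ through $x$ with tangent space $L'$.

Fix a rational $0<t<\dim L'-k\alpha$. As in the previous proof, there are $L$ in the countable family and a $(\delta/2)$-sheet $\Phi\colon U\to V'$ over $L$, with $U$ centred at $0$ and $\Phi(0)=x$. Here $\delta=\delta(L,t)$, and we may assume that $\delta\le\eta=\eta(L)$; indeed, the value of $\delta$ in \eqref{eq:delta} below satisfies this. For large $n$, Lemma \ref{lem:core} with $\rho=2^{-n}$ gives $v\in L$ with $|v|\le2^{-n}$ and a box $B$ of level $n$ with $x+v\in\core_{3\eta}B$. Then $\Phi(v)\in\core_{2\eta}B$. If $n$ is large enough, $B$ is split and $\dist(v,L\setminus U)\ge2\diam B$. Fix such a box $B$.

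By Lemma \ref{lem:recurrence}(ii), there are cubes $R\to\{z\}$ for which $h_R(B)$ is good. Put
\[
\tilde h_R(w)=f(h_R(0))+\ell(R)\,w\,,\qquad g_R=h_R^{-1}\circ f^{-1}\circ\tilde h_R\,.
\]
Then $g_R(0)=0$, and $Dg_R\to\id$ uniformly on bounded sets. So, far enough along the sequence, $g_R\circ\Phi$ is a $\delta$-sheet that crosses $B$. By \eqref{eq:good} applied to $h_R(B)$, there is $u\in U$ with $h_R(g_R(\Phi(u)))\in A^k$. The image of this tuple under $f$ is $\tilde h_R(\Phi(u))$, which belongs to $V'$ by invariance.
\end{proof}

\subsection{One plane}\label{subsec:one}

Until the end of \S\ref{subsec:sheets} we work in the product model. We fix $L$ and $t$ as in Proposition \ref{prop:main}, and write
\[
r=\dim L\,,\qquad\tau=r-k\alpha\,,\qquad\eta=\eta(L)\,.
\]
A \emph{central plane} is a translate of $L$ that meets $\core_\eta[0,1]^N$.

\begin{lemma}\label{lem:one}
There are $c\in(0,1)$ and $m_0$ such that the following holds for all $m\ge m_0$ and all central planes $P$. Let $\mathcal X$ be the set of alive boxes $B$ of level $m$ with $P\cap\core_{3\eta}B\ne\varnothing$. With probability at least $c$, we have $|\mathcal X|\ge c\,2^{\tau m}$, and $\mathcal X$ contains $4m^2$ pairwise unrelated boxes.
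\end{lemma}

\begin{proof}
Let $\sigma$ be $\cH^r$ restricted to the part of $P$ in the $3\eta$-cores of the boxes of level $m$. The plane $P$ contains a disc of radius $\eta$ inside $[0,1]^N$. By Lemma \ref{lem:core}, if $2^{-m}\le\eta$ then $\|\sigma\|\ge2c_1$ for a constant $c_1>0$. Define $\sigma_m$ as in \S\ref{subsec:measures}, with this same $m$, and put
\[
Y=\|\sigma_m\|\,,\qquad Z=\sum_{B,B'}\sigma_m(B)\,\sigma_m(B')\,,
\]
where the sum is over the ordered pairs of boxes of level $m$ that are not unrelated. This includes the pairs with $B=B'$.

By \eqref{eq:second-moment} and Lemma \ref{lem:energy}, $\EE Y^2=O(1)$. Hence $\PP(Y\ge c_1)\ge2c_2$ for a constant $c_2>0$. Fix $\beta\in(\alpha,\theta(L))$. If $y\in B$ and $z\in B'$ for a pair counted in $Z$, then $|z_i-y_i|\le\sqrt d\,2^{-m}$ for some $i$, and so
\[
\prod_i|z_i-y_i|^{-\alpha}=O\Bigl(2^{-(\beta-\alpha)m}\prod_i|z_i-y_i|^{-\beta}\Bigr)\,.
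\]
Using \eqref{eq:second-moment} and Lemma \ref{lem:energy} again, we get $\EE Z=O(2^{-(\beta-\alpha)m})$. Thus, with probability at least $c_2$,
\[
Y\ge c_1\qquad\text{and}\qquad Z=O\bigl(2^{-(\beta-\alpha)m}\bigr)\,.
\]

Assume this event. The measure $\sigma_m$ is carried by the boxes of $\mathcal X$, each of which has mass $O(p^{-km}2^{-rm})=O(2^{-\tau m})$. This gives the bound on $|\mathcal X|$. Now sample $4m^2$ boxes independently, choosing $B$ with probability $\sigma_m(B)/Y$. The expected number of pairs in the sample that are not unrelated is at most $16m^4Z/Y^2$. This is less than $1$ for large $m$, so some sample has no such pair.
\end{proof}

\subsection{All central planes}\label{subsec:all}

For each $M$, fix a family $\cP_M$ of $O(2^{NM})$ central planes such that every central plane is a translate of a member of $\cP_M$ by a vector of length at most $\eta2^{-M}$.

Let $\cU_n\in\cF_n$ be the event that every central plane meets the $\eta$-cores of $n^2$ pairwise unrelated alive boxes of level $n$. The following observation will be used twice. Suppose that to each central plane $P$ we have assigned an event $\cE(P)$ of probability at least $c'$. Then, on $\cU_n$, with probability at least
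\begin{equation}\label{eq:amplify}
1-|\cP_M|\,(1-c')^{n^2}
\end{equation}
conditionally on $\cF_n$, every $P\in\cP_M$ has an alive box $B$ of level $n$ such that $h_B^{-1}(P)$ is central and $\omega^B\in\cE(h_B^{-1}(P))$. Indeed, for each $P$ the $n^2$ unrelated boxes provide independent trials.

\begin{lemma}\label{lem:all}
There is $\kappa>0$ such that $\PP(\cU_n)\ge2\kappa$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $n\ge m_0$. Apply \eqref{eq:amplify} with $M=2n$, taking for $\cE(P)$ the event of Lemma \ref{lem:one} with $m=n$. When all planes succeed, every member of $\cP_{2n}$ meets the $3\eta$-cores of $(2n)^2$ pairwise unrelated alive boxes of level $2n$. By the choice of $\cP_{2n}$, the event $\cU_{2n}$ then holds. Hence
\[
\PP(\cU_{2n})\ge(1-\varepsilon_n)\,\PP(\cU_n)\,,\qquad\varepsilon_n=|\cP_{2n}|\,(1-c)^{n^2}\,.
\]
The numbers $\varepsilon_n$ are summable. Choose $n_0\ge m_0$ with $\sum_{n\ge n_0}\varepsilon_n\le1/2$. Then $\PP(\cU_{2^jn_0})\ge\PP(\cU_{n_0})/2$ for all $j$.

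It remains to see that $\PP(\cU_{n_0})>0$. Lemma \ref{lem:one} shows in particular that every central plane meets the cores of $4n_0^2$ pairwise unrelated boxes of level $n_0$. So $\cU_{n_0}$ holds whenever all boxes of level $n_0$ are alive.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{subsec:sheets}

Choose an integer $J$ with $\tau J/(J+1)>t$. Take $n\ge m_0$ with $\PP(\cU_n)\ge2\kappa$, and put
\[
m=Jn\,,\qquad M=n+m\,,\qquad H=\bigl\lceil\tfrac12c\kappa\,2^{\tau m}\bigr\rceil\,.
\]
By Lemma \ref{lem:all}, we can take $n$ so large that
\begin{equation}\label{eq:parameters}
H\ge2^{tM}\qquad\text{and}\qquad|\cP_M|\,(1-c\kappa/2)^{n^2}\le\kappa\,.
\end{equation}
These numbers now stay fixed.

For an event $\cE$, let $\Gamma(\cE)$ be the following event: for every $P\in\cP_M$, there are at least $H$ alive boxes $B$ of level $M$ such that $P\cap\core_{3\eta}B\ne\varnothing$ and $\omega^B\in\cE$. We claim that
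\begin{equation}\label{eq:invariance}
\PP(\cE)\ge\kappa\quad\Longrightarrow\quad\PP(\Gamma(\cE))\ge\kappa\,.
\end{equation}

To see this, fix a central plane $P$ and let $\mathcal X$ be as in Lemma \ref{lem:one}. Given $\cF_m$, each $B\in\mathcal X$ satisfies $\omega^B\in\cE$ with probability at least $\kappa$. These events need not be independent. However, the proportion of $B\in\mathcal X$ for which they hold lies in $[0,1]$ and has conditional mean at least $\kappa$. It is therefore at least $\kappa/2$ with conditional probability at least $\kappa/2$. Let $\cE(P)$ be the event that at least $H$ boxes $B\in\mathcal X$ satisfy $\omega^B\in\cE$. By Lemma \ref{lem:one}, $\PP(\cE(P))\ge c\kappa/2$.

Now apply \eqref{eq:amplify} to the events $\cE(P)$. When all planes of $\cP_M$ succeed, $\Gamma(\cE)$ holds, because $M=n+m$. By \eqref{eq:parameters},
\[
\PP(\Gamma(\cE))\ge\PP(\cU_n)-|\cP_M|\,(1-c\kappa/2)^{n^2}\ge\kappa\,,
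\]
which proves \eqref{eq:invariance}.

Let $\cG_0$ be the sure event, let $\cG_{j+1}=\Gamma(\cG_j)$, and let $\cG=\bigcap_j\cG_j$. The operation $\Gamma$ is monotone, so the events $\cG_j$ decrease, and $\PP(\cG)\ge\kappa$ by \eqref{eq:invariance}. Suppose that $\omega\in\cG$ and $P\in\cP_M$. The boxes that witness $\omega\in\Gamma(\cG_j)$ for $P$ form a decreasing sequence of finite sets, each with at least $H$ elements. Their intersection also has at least $H$ elements. Therefore
\begin{equation}\label{eq:fixed}
\cG\subset\Gamma(\cG)\,.
\end{equation}

The rest of the proof is deterministic. Put
\begin{equation}\label{eq:delta}
\delta=\eta\,2^{-M}/\sqrt N\,.
\end{equation}
Let $\omega\in\cG$, and let $\Phi\colon U\to\R^N$ be a $\delta$-sheet that crosses $[0,1]^N$ at the parameter $u$. The plane $\Phi(u)+L$ is central. By \eqref{eq:fixed} and the choice of $\cP_M$, it meets $\core_{2\eta}B$ for at least $H$ alive boxes $B$ of level $M$ with $\omega^B\in\cG$.

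For such a box, take $v\in L$ with $\Phi(u)+v\in\core_{2\eta}B$. Then $|v|\le\sqrt N$, so that
\[
\dist(u+v,L\setminus U)\ge\sqrt N\ge2\diam B
\]
and
\[
|\Phi(u+v)-\Phi(u)-v|\le\delta\sqrt N=\eta\,\ell(B)\,.
\]
Thus $\Phi$ crosses $B$. After rescaling by $h_B^{-1}$ we are back in the initial situation, with $\omega^B$ in place of $\omega$.

Iterating, we obtain a tree of alive boxes, all of which meet the compact set $\Phi(U)$. Each box of level $jM$ in the tree contains $H$ boxes of the tree of level $(j+1)M$. The limit set of the tree lies in $\bA\cap\Phi(U)$. Give mass $H^{-j}$ to each box of level $jM$ in the tree. A ball of radius $2^{-jM}$ meets $O(1)$ of these boxes, so the mass distribution principle shows that the limit set has dimension at least $(\log_2H)/M\ge t$. \qed

\subsection{Proof of Claim \ref{D}}\label{subsec:D}

We first recall why $\cH^s(A)=0$ almost surely. Let $X\in[0,1]$ be the infimum of $\sum\ell(Q)^s$ over the families of retained cubes that meet every infinite branch of the tree of retained cubes. Then
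\[
X=\min\Bigl\{1,\ 2^{-s}\sum_QX_Q\Bigr\}\,,
\]
where $Q$ runs over the retained cubes of level $1$ and the $X_Q$ are independent copies of $X$. Since $2^{-s}\sum_QX_Q$ has the same mean as $X$, the two are equal almost surely. The essential supremum $\xi$ of $X$ thus satisfies $\xi=2^{d-s}\xi$, and $\xi=0$.

The number of retained cubes of level $n$, divided by $2^{sn}$, is a non-negative martingale. It is therefore almost surely bounded. Cover $A$ by dyadic cubes $Q$ with $\sum\ell(Q)^s$ small, and cover each $Q\times A^{j-1}$ by $O(\ell(Q)^{-s(j-1)})$ dyadic cubes of side $\ell(Q)$, where the constant is random. This shows that almost surely, for every $j\geq1$,
\begin{equation}\label{eq:null}
A^j\text{ has covers by dyadic cubes }B\text{ with }\sum\ell(B)^{js}\text{ arbitrarily small.}
\end{equation}

Now let $V$ be as in \ref{D}. We may assume that it is connected. Let $I$ and $K$ be as in Lemma \ref{lem:thin-projection}, and let $j=|I|$. For a dyadic cube $B\subset(\R^d)^I$, the set $B-K$ has Lebesgue measure $O_K(\ell(B)^{dj-\alpha j})=O_K(\ell(B)^{js})$. By \eqref{eq:null}, $A^I-K$ is null, and hence so is $A^I-\pi_I(V)$. If $V+a$ meets $A^k$, then $\pi_I(a)$ belongs to this null set. \qed

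\subsection{Proof of Corollary \ref{cor:C1}}

The homothetic copies of a $k$-point set form an invariant analytic manifold, with $r_I=d$ for $|I|=1$ and $r_I=d+1$ for $|I|\ge2$. So (ii) is a case of Claim \ref{E}.

If $s\le1/k$, then $\cH^1(A^k)=0$ by \eqref{eq:null}. This gives the second half of (i), as $F$ is locally Lipschitz.

Let $s>1/k$ and $y\in A^k\cap U$. The hyperplane $L'=\ker DF(y)$ has $r_I=d|I|$ for every proper subset $I$, and $\dim L'=dk-1>k\alpha$. It is oblique, since $\nabla F(y)$ has at least two non-zero coordinates. Choose a rational $0<t<\dim L'-k\alpha$, and $L$ in the countable family of \S\ref{subsec:reduction}, so that $L'=T(L)$ with $\|T-\id\|<\delta/2$.

By the inverse function theorem, there is a $C^1$ chart $(u,v)\mapsto\Phi_v(u)$ from a neighbourhood of $(0,F(y))$ in $L\times\R$ onto a neighbourhood of $y$, such that $F(\Phi_v(u))=v$, $\Phi_{F(y)}(0)=y$ and $D\Phi_{F(y)}(0)=T$. For $v$ near $F(y)$, the maps $\Phi_v$ are $\delta$-sheets on a common ball around $0$. Let $B$ be a good box sufficiently close to $\{y\}$. Then every point of $\core_\eta B$ lies on one of these sheets, and that sheet crosses $B$. By \eqref{eq:good},
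\[
F(\core_\eta B)\subset F(A^k\cap U)\,.
\]
The left-hand side has non-empty interior, and by Lemma \ref{lem:recurrence}(i) it can be made arbitrarily close to $F(y)$. \qed

\section{Proof of Theorem \ref{thm:slice}}

\subsection{Proof of Claim \ref{F}}

Fix a subspace $L$ of dimension $r\ge1$, and write $\Delta=\Delta(L)$. We begin with a moment bound in the product model.

\begin{lemma}\label{lem:moments}
Let $P$ be a translate of $L$, and let $X_P$ be the number of alive boxes of level $M$ at distance at most $2^{-M}$ from $P$. For every integer $q\ge1$,
\[
\bigl(\EE X_P^q\bigr)^{1/q}=O_q\bigl((M+1)^k\,2^{M\Delta}\bigr)\,,
\]
uniformly in $P$ and $M$.
\end{lemma}

\begin{proof}
Expand $X_P^q$ as a sum over $q$-tuples of boxes. It suffices to bound the expectation of $X_P$ conditionally on the event that a given list of fewer than $q$ boxes of level $M$ is alive.

For a box $B=\prod Q_i$, let $n_i\le M$ be the last level at which $Q_i$ shares an ancestor with the $i$th cube of a listed box. If the list is empty, let $n_i=0$. Put $e_i=M-n_i$. The conditional probability that $B$ is alive is $2^{-\alpha\sum e_i}$.

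Fix $(e_i)$, and order the entries so that $0=e_0\le e_1\le\cdots\le e_k\le M$. The boxes with these values lie in at most $q^k$ products of cubes of sides $2^{-n_1},\ldots,2^{-n_k}$. If a box is within $2^{-M}$ of $P$, then $P$ contains a disc of radius $2^{-M}$ within $2^{1-M}$ of the box, and these discs have bounded overlap. By Lemma \ref{lem:volume}, each product thus contains $O(\prod_j2^{e_j(r_j-r_{j-1})})$ such boxes. The total contribution of $(e_i)$ is $O_q(2^E)$, where
\begin{align*}
E&=\sum_{j=1}^ke_j(r_j-r_{j-1}-\alpha)\\
&=\sum_{j=1}^k(e_j-e_{j-1})\bigl(r-r_{j-1}-\alpha(k-j+1)\bigr)\le e_k\Delta\le M\Delta\,.
\end{align*}
There are $(M+1)^k$ choices of $(e_i)$.
\end{proof}

Call a set $S\subset\R^N$ \emph{$\delta$-thin along} $L$ if $\dist(x-y,L)\le\delta|x-y|$ for all $x,y\in S$. This property passes to subsets and to homothetic images.

\begin{proposition}\label{prop:thin}
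For every $\varepsilon>0$ there is $\delta>0$ such that, almost surely, $\hdim(\bA\cap S)\le\Delta+\varepsilon$ for all sets $S$ that are $\delta$-thin along $L$.
\end{proposition}

\begin{proof}
Given $M$, put $\delta=2^{-M-1}/\sqrt N$. Let $\cP$ consist of the translates of $L$ through the points of a $2^{-M-1}$-dense subset of $[0,1]^N$ with $O(2^{NM})$ elements. Every $\delta$-thin subset of $[0,1]^N$ lies within $2^{-M}$ of some $P\in\cP$. Define $Z_0=1$ and
\[
Z_{j+1}(\omega)=\max_{P\in\cP}\sum_BZ_j(\omega^B)\,,
\]
where the sum is over the boxes counted by $X_P$. By induction, every $\delta$-thin set meets at most $Z_j$ alive boxes of level $jM$.

By H\"older's inequality, $Z_{j+1}^q\le\sum_{P\in\cP}X_P^{q-1}\sum_BZ_j(\omega^B)^q$. Each $\omega^B$ is independent of $\cF_M$, so
\[
\EE Z_{j+1}^q\le\Bigl(\sum_{P\in\cP}\EE X_P^q\Bigr)\,\EE Z_j^q\,.
\]
Choose $q\ge4N/\varepsilon$. By Lemma \ref{lem:moments}, we can then choose $M$ so large that the sum in brackets is at most $2^{qM(\Delta+\varepsilon/2)}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $Z_j\le2^{jM(\Delta+\varepsilon)}$ for all large $j$. This bounds the upper box dimension of $\bA\cap S$ by $\Delta+\varepsilon$.
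\end{proof}

We can now prove \ref{F}. Manifolds of dimension zero are countable, so we ignore them. Fix a rational $\varepsilon>0$. If a subspace $L'$ is close enough to $L$ in the Grassmannian, then any $C^1$ submanifold with tangent space $L'$ at a point is $\delta$-thin along $L$ near that point, where $\delta=\delta(L,\varepsilon)$ comes from Proposition \ref{prop:thin}.

The subspaces fall into finitely many classes according to the list of ranks $(r_I)$, and $\Delta$ is constant on each class. Cover each class by countably many of the above neighbourhoods, centred at subspaces $L$ of the same class. Almost surely, the conclusion of Proposition \ref{prop:thin} holds for all these $L$, all rational $\varepsilon$, and all the realizations $\omega^B$ with $B$ a split box.

Let $V\subset\Omega_k$ be a $C^1$ submanifold. It is a countable union of sets $S$, each of which is $\delta(L,\varepsilon)$-thin along one of the chosen $L$, with $\Delta(L)=\Delta(T_xV)$ for some $x\in V$. The set $A^k\cap\Omega_k$ is covered by the countably many sets $h_B(\bA(\omega^B))$. Hence $\hdim(A^k\cap V)\le\max_x\Delta(T_xV)+\varepsilon$, and $\varepsilon$ is arbitrary. \qed

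\subsection{Proof of Claim \ref{G}}

The upper bound follows from \ref{F}. For the lower bound we may assume that $\Delta(L)>0$. Let $I$ be a set of largest cardinality that attains the maximum in the definition of $\Delta(L)$. Its complement $I^c$ is non-empty. Regard $L'=L\cap\ker\pi_I$ as a subspace of $(\R^d)^{I^c}$. For non-empty $J\subset I^c$, the choice of $I$ gives
\[
r_J(L')=r_{I\cup J}(L)-r_I(L)>\alpha|J|\,.
\]
So $L'$ is supercritical, and $\dim L'-\alpha|I^c|=\Delta(L)$.

Let $0<t<\Delta(L)$, and consider the product model with $|I^c|$ factors. By Lemmas \ref{lem:energy} and \ref{lem:hitting}, there is an event $\cG$ of positive probability on which $\bA$ meets the translate of $L'$ through the centre of the unit box in dimension at least $t$.

Almost surely on $A\ne\varnothing$, the set $A$ is infinite, so there is $y\in A^k\cap\Omega_k$. By Lemma \ref{lem:recurrence}(i), there is a good box $B$ so close to $\pi_{I^c}(y)$ that $\{\pi_I(y)\}\times B\subset\Omega_k$. By \eqref{eq:embed}, the set $A^{I^c}\cap B$ meets a translate $P$ of $L'$ in dimension at least $t$. Since $\{\pi_I(y)\}\times P$ is contained in a translate of $L$, the supremum in \ref{G} is at least $t$. Letting $t\uparrow\Delta(L)$ along a sequence finishes the proof. \qed

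\end{document}
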